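\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Yh}{\mathcal{Y}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\es}{\mathfrak{s}}
\newcommand{\ep}{\mathfrak{p}}
\newcommand{\oH}{\bar{H}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\imm}{\mathrm{im}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{punkt}[theorem]{$\!\!$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{Harmonic metrics and Hodge structures\\ for local systems on foliated manifolds}
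\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\Fh$ be a Riemannian foliation of a closed connected orientable manifold $X$, and suppose that its leaves carry K\"ahler structures of complex dimension $n$ which are smooth on $X$. Deninger and Singhof \cite{DS} proved that the reduced leafwise cohomology of such a \emph{K\"ahler--Riemann foliation}, which may have infinite dimension, satisfies the hard Lefschetz theorem and carries real polarizable Hodge structures.

On a compact K\"ahler manifold these facts are the simplest case of two theorems with coefficients. Deligne put a Hodge structure on the cohomology of a polarized variation of Hodge structure, see \cite{Zu}, and Simpson \cite{Si} proved the hard Lefschetz theorem for semisimple local systems. An extension of the foliated theory to variations of Hodge structure is suggested in \cite{DS}. We obtain this extension, and also a foliated form of Simpson's theorem. Our main result, theorems \ref{HL} and \ref{VHS}, is the following. For a local system $V$ on $X$ and $0\le r\le n$, the Lefschetz map
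\[
L^{n-r}:\oH^r_{\Fh}(X,V)\longrightarrow\oH^{2n-r}_{\Fh}(X,V)
\]
is a topological isomorphism in each of these cases:
\begin{itemize}
\item[(a)] $V$ is semisimple, and the identity component of the real Zariski closure of its monodromy has compact centre.
\item[(b)] $V$ is an arbitrary semisimple local system, and the leafwise differential on functions satisfies the closed range condition of \ref{conditions}.
\item[(c)] $V$ underlies a polarized variation of Hodge structure of weight $w$ along $\Fh$. In this case $\oH^r_{\Fh}(X,V)$ carries a real polarizable Hodge structure of weight $r+w$.
\end{itemize}
Cases (a) and (c) apply to all K\"ahler--Riemann foliations. The theorem of \cite{DS} is (c) with trivial $V$. For the foliation with the single leaf $X$, cases (b) and (c) are the theorems of Simpson and Deligne.

Most of the work goes into a foliated version of Corlette's theorem on harmonic metrics \cite{Co}, which holds for Riemannian foliations without any complex structure. Theorem \ref{corlette} says that $V$ has a leafwise harmonic metric which is \emph{smooth on $X$} if and only if a certain algebraic group $M$ is reductive and a linear equation attached to its centre is solvable. When the centre of the identity component of $M$ is compact, the equation is empty. Leafwise harmonic maps which are measurable in the transverse direction were studied by Gromov \cite{Gr} and by Corlette and Zimmer \cite{CZ}. They do not suffice here, because the Laplacian of a measurable metric does not act on smooth forms.

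The group $M$ is defined in section \ref{sec1}. In section \ref{sec2} we give a short proof of the leafwise Hodge decomposition with coefficients in a local system. For trivial coefficients this is due to \'Alvarez L\'opez and Kordyukov \cite{AK}; Novikov complexes are treated in \cite{AKL}. In section \ref{sec3} we show that the semisimple part of $M$ forces flat sections to grow along Brownian paths, uniformly over all leaves. This is a form of the stability condition of Riestenberg and Smillie \cite{RS}. Extending work of Benoist and Hulin \cite{BH}, they proved that a stable map lies at bounded distance from a harmonic map. They deduce the stability of Zariski dense representations of cocompact groups from Corlette's theorem, whereas we have to argue in the opposite direction. In section \ref{sec4} we show that the harmonic maps on the individual leaves fit together smoothly. Sections \ref{sec5} and \ref{sec6} contain the main theorems.

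The examples in section \ref{sec7} show that the linear obstruction does occur, and that it is not enough for $V$ to be flat along the leaves. One question remains open: whether hard Lefschetz holds for a semisimple $V$ whose obstruction does not vanish. We prove this only for $r=0$, which settles the case of foliations by Riemann surfaces.

\section{Local systems on Riemannian foliations}
\label{sec1}

Throughout, $X$ is closed, connected and oriented, and $\Fh$ is an oriented Riemannian foliation with a bundle-like metric. Locally the volume of such a metric is the product of the volume on the leaves with a holonomy invariant transverse volume. Hence the formal adjoint on $X$ of a leafwise differential operator is its formal adjoint on the leaves. By $V$ we denote a flat complex vector bundle on $X$, with fibre $E$ and monodromy $\rho:\pi_1X\to GL(E)$. We regard $GL(E)$ as a real algebraic group, and algebraic subgroups are always groups of real points.

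\begin{punkt}\label{molino}\rm
We use the structure theory of Molino and Fedida \cite{Mo}. Let $\hat X\to X$ be the bundle of oriented orthonormal frames of the normal bundle. Its structure group $K$ is compact and connected. The foliation lifts to a $K$-invariant Riemannian foliation of $\hat X$ whose leaves cover those of $\Fh$. We give $\hat X$ a $K$-invariant bundle-like metric for which the projection is a Riemannian submersion with fibres of constant volume, and a local isometry on leaves. Finitely many infinitesimal automorphisms of the lifted foliation span $T\hat X$.

The leaf closures in $\hat X$ are the fibres of a bundle $\hat X\to B$. Fix a fibre $N$. Over a small ball $U\subset B$, flows of infinitesimal automorphisms identify $\hat X$ with $N\times U$ in such a way that the leaves are those of the slices $N\times\{b\}$ and the pullback of $V$ comes from $N$. Only the metric depends on $b$. We call such a $U$ \emph{trivializing}.

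Put $\Gamma=\pi_1N$ and let $\tN$ be the universal covering. There are a connected Lie group $G$, a homomorphism $\chi:\Gamma\to G$ with dense image, and a fibre bundle
\[
\delta:\tN\longrightarrow G,\qquad \delta(\gamma x)=\chi(\gamma)\delta(x),
\]
whose fibres are the leaves of $\tN$. Infinitesimal automorphisms span $TN$ as well. We keep the letters $\Fh$, $V$ and $\rho$ for the objects induced on all these spaces.
\end{punkt}

Let $H$ be the Zariski closure of $\rho(\Gamma)$. Call a standard Borel $H$-space \emph{tame} if its orbits are countably separated and its stabilizers are algebraic. Real algebraic actions are tame, and so is the action on the probability measures on the projective space of a real algebraic representation, see \cite{Zi}, 3.1 and 3.2.

The next statement combines Zimmer's algebraic hull with an argument from Margulis' superrigidity theorem, in the form given to it in \cite{BF}.

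\begin{prop}\label{hull}
There are a normal algebraic subgroup $M\subset H$ and a smooth homomorphism $\tau:G\to H/M$ with $\tau(\chi(\gamma))=\rho(\gamma)M$ such that the following holds. Every measurable $\Gamma$-equivariant map from $G$ to a tame $H$-space $Z$ agrees almost everywhere with $g\mapsto\tau(g)z$ for some $M$-fixed point $z\in Z$.
\end{prop}

\begin{proof}
Let $M$ be minimal among the algebraic subgroups for which a measurable equivariant map $\psi:G\to H/M$ exists. The action of $\Gamma$ on $G$ is ergodic. So an equivariant map $\varphi:G\to Z$ takes almost all its values in one orbit $H/M'$, and $(\psi,\varphi)$ takes almost all its values in one orbit of $H/M\times H/M'$. By minimality, the stabilizer of $\psi(g)$ fixes $\varphi(g)$ for almost all $g$.

Apply this to $\varphi(g)=\psi(gg')$, where $g'\in G$ is fixed. An algebraic group contained in one of its conjugates is equal to it. Hence there is a unique $\tau(g')\in N_H(M)/M$ with $\psi(gg')=\psi(g)\tau(g')$ for almost all $g$. The map $\tau$ is a measurable homomorphism and therefore smooth. By Fubini's theorem $\psi$ is almost everywhere a left translate of $\tau$, and after conjugating $M$ we may assume $\psi=\tau$. Equivariance now gives $\rho(\gamma)M=\tau(\chi(\gamma))$. Thus $\rho(\Gamma)$ normalizes $M$, and so does $H$.

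It follows that any $\varphi$ as above takes almost all its values in $Z^M$. The map $\tau(g)^{-1}\varphi(g)$ is $\Gamma$-invariant, hence essentially constant.
\end{proof}

We call $M$ the \emph{leafwise monodromy group} of $V$.

\begin{punkt}\label{conditions}\rm
Suppose that $M$ is reductive, that is, $E$ is a semisimple $M$-module. Let $\es$ be the sum of the non-compact simple ideals of its Lie algebra. Let $\ea$ be the space of central elements of this Lie algebra which have real eigenvalues on $E$. The group $H$ acts on both. Its action on $\ea$ has finite image, because it permutes the weights of $\ea$ on $E$.

The image of $\Gamma$ in $\pi_1\hat X$ is normal, and $\pi_1\hat X\to\pi_1X$ is onto. So $H$ is normal in the Zariski closure $H_X$ of $\rho(\pi_1X)$. If $V$ is semisimple, then $H_X$, $H$ and $M$ are reductive, and the Lie algebra of $M$ is an ideal in that of $H_X$. If moreover the identity component of $H_X$ has compact centre, then $\ea=0$.

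We say that $\Fh$ satisfies the \emph{closed range condition} if $d_{\Fh}C^\infty(N')$ is closed in the space of smooth leafwise $1$-forms for every finite covering $N'$ of $N$. This holds for instance if all leaves are compact.
\end{punkt}

\section{The Hodge decomposition}
\label{sec2}

Let $\Ah=\Ah^\bullet_{\Fh}(X,V)$ be the Fr\'echet space of smooth $V$-valued forms along the leaves, and let $D$ be its differential. The reduced cohomology is $\oH^\bullet_{\Fh}(X,V)=\ker D/\overline{\imm D}$. Choose any smooth Hermitian metric on $V$. Put $\Delta_{\Fh}=DD^*+D^*D$, and let $\Hh=\ker D\cap\ker D^*$ be the kernel of $\Delta_{\Fh}$ in $\Ah$.

\begin{theorem}\label{hodge}
There is an orthogonal and topological decomposition
\[
\Ah=\Hh\oplus\overline{\imm D}\oplus\overline{\imm D^*},
\]
the closures being taken in $\Ah$. In particular $\oH^r_{\Fh}(X,V)\cong\Hh^r$ topologically.
\end{theorem}

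\begin{proof}
The forms on $X$ are the $K$-invariant forms on $\hat X$, compatibly with $D$ and $D^*$. By averaging over $K$ we may therefore assume that infinitesimal automorphisms $\xi_1,\dots,\xi_m$ of $\Fh$ span $TX$. As in \cite{AK}, transverse regularity will come from these symmetries. The flow of $\xi_i$, together with parallel transport in $V$, defines a one-parameter group $T_t$ on $\Ah$ and on its $L^2$-completion. It commutes with $D$ because $V$ is flat on all of $X$. Its generator $\mathcal L_i$ is a first order operator with the scalar principal symbol of $\xi_i$.

Let $Z\subset L^2\oplus L^2$ be a closed subspace invariant under these $m$ groups, and let $P$ be the orthogonal projection onto $Z$. We claim that $P$ is bounded in every Sobolev norm of even order, with a bound independent of $Z$. We have $(T_t^{-1}\alpha,T_t^{-1}\beta)=(A_t\alpha,\beta)$ for a smooth family of positive bundle endomorphisms $A_t$ with $A_0=1$. The operator $T_tPT_t^{-1}$ is the orthogonal projection onto $Z$ for this scalar product. Hence
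\[
T_tP\alpha=(PA_tP+1-P)^{-1}PA_tT_t\alpha .
\]
For smooth $\alpha$ the right hand side is a smooth function of $t$ with values in $L^2\oplus L^2$. Differentiating at $t=0$ gives $\|\mathcal L_i^{2k}P\alpha\|_0\le C_k\|\alpha\|_{2k}$, with $C_k$ independent of $Z$. Since $\sum_i\mathcal L_i^{2k}$ is elliptic, the claim follows.

Now let $D$ also denote the closure in $L^2$, and $D^*$ its Hilbert adjoint. For $\varepsilon>0$ consider the invariant subspace
\[
Z_\varepsilon=\{(\varepsilon\beta,D\beta)\},\qquad\mbox{with}\qquad Z_\varepsilon^\perp=\{(D^*\gamma,-\varepsilon\gamma)\}.
\]
For $\alpha\in\Ah$ let $(\varepsilon\beta_\varepsilon,D\beta_\varepsilon)$ be the projection of $(0,\alpha)$ onto $Z_\varepsilon$. By the claim, $\beta_\varepsilon$ is smooth and $\|D\beta_\varepsilon\|_{2k}\le C'_k\|\alpha\|_{2k}$. As $\varepsilon\to0$, the form $D\beta_\varepsilon=DD^*(\varepsilon^2+DD^*)^{-1}\alpha$ converges in $L^2$ to the projection of $\alpha$ onto the $L^2$-closure of $\imm D$. By the bounds it converges in $\Ah$. So this projection maps $\Ah$ continuously onto $\overline{\imm D}$.

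Projecting $(\alpha,0)$ onto $Z_\varepsilon^\perp$ gives the same result for $D^*$. The two images are orthogonal since $D^2=0$, and a smooth form orthogonal to both lies in $\Hh$.
\end{proof}

\section{Growth of flat sections}
\label{sec3}

In this section and the next, $M$ is reductive and $\es\ne0$. We fix a bundle-like metric on $N$ and normalize its volume $\vol$ to have mass one. On functions along a leaf we write $\Delta=\mathrm{div}\,\mathrm{grad}$.

\begin{punkt}\label{notation}\rm
Let $Y$ be the symmetric space of Cartan involutions of $\es$, with the metric given by the Killing form. The group $H$ acts on it by isometries. A point $y\in Y$ determines a subspace $\ep_y=T_yY$ of $\es$ and a Euclidean norm $|\cdot|_y$ on $\es$ and on $\Lambda^\bullet\es$. Put
\[
W=\es\cdot\Lambda^\bullet\es .
\]
This $H$-module contains $\es$ and has no non-zero $\es$-invariant vector. The functions $y\mapsto\log|w|_y$ are Lipschitz, uniformly in $w\neq0$. Since $Y$ is contractible, there is a smooth $\Gamma$-equivariant map $u_0:\tN\to Y$. We abbreviate $|w|_{u_0(x)}$ by $|w|_x$.

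The leaves $\ell_x$ of $\tN$ have uniformly bounded geometry. Let $p_t(x,x')$ be their heat kernels and $x_t$ the Brownian motion. We use the following standard consequences of bounded geometry. The kernels have mass one. For fixed $T$ the second moment of $\sup_{t\le T}d(x_0,x_t)$ is uniformly bounded. The kernel $p_1(x,x')$ has a positive lower bound when $d(x,x')$ is bounded. Finally, the parabolic Harnack inequality holds.

The compact manifold $Q=\Gamma\backslash(\tN\times\PP W)$ is foliated by the images of the sets $\ell_x\times\{[w]\}$. Its leafwise heat operators
\[
P_tf(x,w)=\int p_t(x,x')f(x',w)\,dx'
\]
form a strongly continuous semigroup on $C(Q)$, see \cite{Ca}. For $f\in C^\infty(N)$, the leafwise heat flow of $f$ converges in $C^\infty(N)$ to the orthogonal projection of $f$ onto the leafwise constant functions (\cite{AK}, Theorem 1.2). As the leaves of $N$ are dense, the limit is $\int f\,\vol$. Therefore:
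\begin{equation}\label{unique}
\mbox{Every $P_1$-invariant probability measure on $Q$ projects to $\vol$.}
\end{equation}
\end{punkt}

Consider the functions
\[
a_j(x,w)=\int p_j(x,x')\log\frac{|w|_{x'}}{|w|_x}\,dx'
\]
on $Q$. The function $a_1=\int_0^1P_t(\Delta\log|w|)\,dt$ is continuous, and $a_{j+k}=a_j+P_ja_k$.

\begin{prop}\label{growth}
The functions $a_j$ tend to $+\infty$ uniformly on $Q$.
\end{prop}

The proof follows the pattern of Furstenberg and Kifer \cite{FK} and uses the spectral radius argument of Virtser \cite{Vi}. It is \eqref{unique} which allows us to pass from almost all leaves to all leaves. We need two lemmas.

Let $\mathcal R$ be the quotient by $\Gamma$ of the space of triples $(x,x',[w])$ with $x'\in\ell_x$. A finite measure $m$ on $Q$ defines a Radon measure $\tilde m=dm(x,w)\,dx'$ on $\mathcal R$, and $m\mapsto\tilde m$ is weakly continuous. Let $\iota$ be the involution of $\mathcal R$ which exchanges $x$ and $x'$.

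\begin{lemma}\label{nomeasure}
There is no probability measure $m$ on $Q$ with $\iota_*\tilde m=\tilde m$.
\end{lemma}

\begin{proof}
Since $p_1$ is symmetric, such an $m$ is $P_1$-invariant. By \eqref{unique} it disintegrates over $\vol$ into probability measures $m_x$ on $\PP W$. The measure $\vol(dx)\,dx'$ is symmetric, so $m_x=m_{x'}$ for almost all pairs with $x'\in\ell_x$. Thus $x\mapsto m_x$ comes from a measurable equivariant map on $G$. By \ref{hull}, $M$ fixes a probability measure on $\PP W$.

Each orbit of a unipotent one-parameter group in $\PP W$ converges to a fixed point. By Poincar\'e recurrence, an invariant probability measure is therefore supported on lines of fixed vectors. Since $\es$ is generated by nilpotent elements, we obtain a non-zero $\es$-invariant vector in $W$. This is a contradiction.
\end{proof}

Define
\[
S_x=\Big\{w\in W\ \Big|\ \lim_{j\to\infty}\frac1j\int p_j(x,x')\log^+|w|_{x'}\,dx'=0\Big\}.
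\]

\begin{lemma}\label{slow}
We have $S_x=0$ for almost all $x$.
\end{lemma}

\begin{proof}
The set $S_x$ is a linear subspace which depends measurably and equivariantly on $x$. It depends only on the leaf: for $x''\in\ell_x$, the Harnack inequality gives $p_j(x'',\cdot)\le Cp_{j+1}(x,\cdot)$ with $C$ independent of $j\ge1$. By \ref{hull} there is an $M$-invariant subspace $S'\subset W$ such that $S_x$ agrees almost everywhere with the smooth subbundle $S'_x=\tau(\delta x)S'$. Suppose that $r=\dim S'>0$.

The image of $M$ in $\mathrm{Aut}\,\es$ is semisimple and has finitely many components, so it preserves a density on $S'$. Transport this density to $S'_x$ by $\tau(\delta x)$. Multiplying $|\cdot|_x$ by a smooth positive function on $N$, we get Euclidean norms $\|\cdot\|_x$ on $S'_x$ which induce these densities. Let $\sigma_x$ be the rotation invariant probability measure on $\PP S'_x$. For $x'\in\ell_x$, polar coordinates give
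\[
\frac{d\sigma_{x'}}{d\sigma_x}(w)=\Big(\frac{\|w\|_x}{\|w\|_{x'}}\Big)^r .
\]
Multiplication by the square root of this function is an isometry $U_{xx'}$ of $L^2(\sigma_{x'})$ onto $L^2(\sigma_x)$. Let $\mu=\vol(dx)\,\sigma_x(dw)$, a probability measure on $Q$. The formula
\[
(Af)(x,\cdot)=\int p_1(x,x')\,U_{xx'}f(x',\cdot)\,dx'
\]
defines a self-adjoint contraction of $L^2(\mu)$ which preserves positivity. By Jensen's inequality there is a constant $c>0$ with
\[
(A^j1,1)\ge c\,\exp\Big(-\frac r2\int a_j\,d\mu\Big).
\]
The functions $a_j/j$ are uniformly bounded, and their upper limit is at most $0$ almost everywhere for $\mu$. Hence $\|A\|=1$. Choose unit vectors $f_k\ge0$ with $(Af_k,f_k)\to1$. Then
\[
\int_N\int p_1(x,x')\,\big\|f_k(x,\cdot)-U_{xx'}f_k(x',\cdot)\big\|^2_{L^2(\sigma_x)}\,dx'\,\vol(dx)\longrightarrow0 .
\]
Put $m_k=f_k^2\mu$. By the Cauchy--Schwarz inequality, the total variation of $p_1\cdot(\tilde m_k-\iota_*\tilde m_k)$ tends to $0$. As $p_1$ is bounded below on compact subsets of $\mathcal R$, any weak limit point of the $m_k$ contradicts \ref{nomeasure}.
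\end{proof}

\noindent{\bf Proof of \ref{growth}}\ Since $a_{j+k}=a_j+P_ja_k$, it suffices to find one $j$ with $\min a_j>0$. Otherwise there are points $z_j$ with $a_j(z_j)\le0$. A weak limit point of the measures $f\mapsto\frac1j\sum_{k<j}P_kf(z_j)$ is a $P_1$-invariant probability measure $m$ with $\int a_1\,dm\le0$. Passing to an extreme point, we may assume that $m$ is ergodic.

By Birkhoff's theorem, for $m$-almost every starting point $(x_0,[w])$ the bounded averages $\frac1j\sum_{k<j}a_1(x_k,w)$ converge almost surely to $\int a_1\,dm$. The difference
\[
\log|w|_{x_j}-\log|w|_{x_0}-\sum_{k<j}a_1(x_k,w)
\]
is a martingale whose increments are bounded in $L^2$, so its $L^2$-norm is $O(\sqrt j)$. It follows that $w\in S_{x_0}$. By \eqref{unique} we get $S_x\ne0$ for almost all $x$, contrary to \ref{slow}.\hfill$\Box$

\section{Harmonic maps on the leaves}
\label{sec4}

Fix a leaf $\ell$ of $\tN$. It is non-compact by \ref{growth}. Call a map $\ell\to Y$ \emph{admissible} if it is Lipschitz and lies at bounded distance from $u_0|_\ell$. Balls $B(x,R)\subset\ell$ are closed, and all constants are independent of their centres.

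\begin{punkt}\label{tools}\rm
We collect three estimates. First, for an admissible $u$ there are a radius $R$ and probability measures $\mu_x$ on $B(x,R)$ such that $v(x)\le\int v\,d\mu_x$ for every smooth function $v$ which is subharmonic near $B(x,R)$, and
\begin{equation}\label{drift}
\int\log|w|_{u(x')}\,d\mu_x(x')\ge\log|w|_{u(x)}+1\qquad(0\ne w\in W).
\end{equation}
Indeed, by \ref{growth} the inequality holds with $2$ in place of $1$ for the measure $p_j(x,x')\,dx'$, if $j$ is large. Let $\mu_x$ be the law of Brownian motion stopped at time $j$ or on reaching distance $R$ from $x$, whichever happens first. By the moment bound in \ref{notation} this changes the integral by $O(1/R)$, uniformly in $x$ and $w$.

Second, let $R>0$ be arbitrary, and suppose $\Delta v\ge e-\varepsilon$ near $B(x,R+2)$, with a function $e\ge0$ and a constant $\varepsilon\ge0$. Then
\begin{equation}\label{green}
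\int_{B(x,R+1)}e\ \le\ C_R\Big(\sup_{B(x,R+2)}v-v(x)+\varepsilon\Big).
\end{equation}
This is Dynkin's formula for the motion stopped at time $1$ or at distance $R+2$, combined with the lower bound for the Dirichlet heat kernel on $[\frac12,1]\times B(x,R+1)$.

Third, let $u$ be harmonic near $B(x,R+2)$, and put $v=d(u,y)^2$ for some $y\in Y$. Then $\Delta v\ge2|du|^2$, and Bochner's formula gives $\Delta|du|^2\ge-C|du|^2$. By \eqref{green} and the mean value inequality for subsolutions,
\begin{equation}\label{gradient}
\sup_{B(x,R)}|du|^2\le C_R\Big(\sup_{B(x,R+2)}v-v(x)\Big).
\end{equation}
In particular a harmonic map on $\ell$ at bounded distance from $u_0$ is admissible. By elliptic regularity all covariant derivatives of its differential are bounded.
\end{punkt}

The next proposition is essentially a case of the existence theorem of \cite{RS}. We include a proof, which rests like theirs on a comparison of quadrilaterals.

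\begin{prop}\label{exist}
There is an admissible harmonic map $\ell\to Y$.
\end{prop}

\begin{proof}
Take $R$ and $\mu_x$ as in \eqref{drift} for $u_0$. We first show that for any $y_0\ne y_1$ in $Y$ there is a $1$-Lipschitz function $\beta$ on $Y$ with
\begin{equation}\label{busemann}
\beta(y_1)=\beta(y_0)-d(y_0,y_1),\qquad\int\beta\circ u_0\,d\mu_x\ge\beta(u_0(x))+c,
\end{equation}
where $c=l^{-1/2}$ and $l=\dim\es$. Let $s\in\ep_{y_0}$ be the unit vector pointing to $y_1$. Let $e_1,\dots,e_l$ be an orthonormal eigenbasis of $\ad s$, with eigenvalues $s_1\ge\dots\ge s_l$. Then $\sum s_k=0$ and $\sum s_k^2=1$. For $1\le k<l$ the vector $w_k=e_1\wedge\dots\wedge e_k$ is an eigenvector of $s$ with positive eigenvalue, so it lies in $W$. We take the Busemann function
\[
\beta(y)=\sum_{k<l}(s_k-s_{k+1})\log|w_k|_y .
\]
Its derivative in a direction $s'\in\ep_y$ is $-\sum_ks_k\langle[s',e'_k],e'_k\rangle_y$, where the $e'_k$ arise from the $e_k$ by orthonormalization at $y$. Hence $\beta$ is $1$-Lipschitz and decreases with unit speed from $y_0$ to $y_1$. Since $s_1-s_l\ge c$, \eqref{drift} gives \eqref{busemann}.

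Given a non-empty compact subset of $\ell$, let $F$ be the set of points at distance at least $2$ from it. Choose an open set $\Omega$ with smooth boundary such that
\[
\{d(\cdot,F)\ge1\}\subset\Omega\subset\{d(\cdot,F)>1/2\}.
\]
It is bounded and contains the given set. Let $u$ be harmonic on $\Omega$ and equal to $u_0$ on the boundary \cite{Ha}, and extend it by $u_0$. Let $f=d(u,u_0)$ attain its maximum $m$ at $x$. We show that $m$ is bounded independently of $\Omega$. By \eqref{gradient}, a subsequence of these maps then converges to the required one. We may assume $m\ge1$.

The distance is convex on $Y\times Y$ and $u_0$ has bounded tension, so $\Delta f\ge-C$ weakly on $\Omega$. Since $f\ge0$ vanishes outside $\Omega$, this holds on $\ell$. Therefore
\[
m\le m\int_\Omega p_1(x,x')\,dx'+C .
\]
If $x$ is within distance $R+3$ of $\ell\setminus\Omega$, then $B(x,R+5)$ contains a ball of radius $1/2$ disjoint from $\Omega$. In that case the last inequality bounds $m$.

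Otherwise $u$ is harmonic near $B(x,R+2)$. Put $y_0=u_0(x)$, $y_1=u(x)$ and $v=d(u,y_0)^2-m^2$. The function $v$ is subharmonic, vanishes at $x$, and is at most $Cm$ on $B(x,R+2)$. By \eqref{gradient} we have $d(u,y_1)\le C\sqrt m$ on $B(x,R)$. Reshetnyak's quadrilateral inequality (see \cite{St}) gives, on this ball,
\[
d(u_0,y_1)^2+d(u,y_0)^2\le d(u,u_0)^2+d(y_0,y_1)^2+2\,d(u,y_1)\,d(u_0,y_0)\le2m^2+C\sqrt m .
\]
With $\beta$ as in \eqref{busemann} we also have
\[
d(u_0,y_1)^2-m^2\ge2m\,\big(d(u_0,y_1)-m\big)\ge2m\,\big(\beta\circ u_0-\beta(y_0)\big).
\]
Thus $2m(\beta\circ u_0-\beta(y_0))+v\le C\sqrt m$. Integration against $\mu_x$ yields $2cm\le C\sqrt m$, which again bounds $m$.
\end{proof}

We regard a vector field $\xi$ along a map $u:\ell\to Y$ as a function with values in $\es$, and measure it with the norms $|\cdot|_{u(x)}$. Its ordinary derivative is $d\xi=\nabla\xi+[du,\xi]$, and the two terms are orthogonal. The curvature of $Y$ satisfies $\langle R(\eta,\xi)\xi,\eta\rangle=-|[\eta,\xi]|^2$. Hence, if $u$ is harmonic and $J$ is its Jacobi operator, with leading term $\nabla^*\nabla$, then
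\begin{equation}\label{jacobi}
\tfrac12\Delta|\xi|^2=|d\xi|^2-\langle J\xi,\xi\rangle .
\end{equation}

\begin{lemma}\label{rigid}
Let $u$ be admissible and harmonic, and let $c>0$. There is an $\varepsilon>0$ such that no $C^2$ vector field $\xi$ along $u$ satisfies
\[
\sup|\xi|=1,\qquad|d\xi|\le1/c,\qquad\Delta|\xi|^2\ge c|d\xi|^2-\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $R$ as in \eqref{drift} for $u$. Given such a $\xi$, choose $x$ with $|\xi(x)|^2\ge1-\varepsilon$, and put $p=\dim\ell+2$. By \eqref{green} and the bound on $d\xi$, the integral of $|d\xi|^p$ over $B(x,R+1)$ is at most $C\varepsilon$. On this ball the norms $|\cdot|_{u(x')}$ are uniformly equivalent. Morrey's inequality therefore gives $|\xi(x')-\xi(x)|_{u(x')}\le C\varepsilon^{1/p}$ on $B(x,R)$. So the vector $w=\xi(x)\in W$ satisfies $|w|_{u(x')}\le1+C\varepsilon^{1/p}$ on $B(x,R)$. For small $\varepsilon$ this contradicts \eqref{drift}.
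\end{proof}

\begin{prop}\label{invert}
The admissible harmonic map $u:\ell\to Y$ is unique. For $0<\alpha<1$ its Jacobi operator is an isomorphism
\[
J:C_b^{2,\alpha}(\ell,u^*TY)\longrightarrow C_b^{0,\alpha}(\ell,u^*TY)
\]
of the H\"older spaces defined by uniform bounds on $\ell$.
\end{prop}

\begin{proof}
Let $u'=\exp_u\xi$ be a second admissible harmonic map. Then $\xi$ and $d\xi$ are bounded. Suppose that $a=\sup|\xi|>0$. By the second variation formula,
\[
\tfrac12\Delta|\xi|^2=\sum_i\int_0^1q_i(t)\,dt,\qquad q_i=|Z_i'|^2+|[\xi,Z_i]|^2 .
\]
Here $Z_i$ is the Jacobi field along $t\mapsto\exp_u(t\xi)$ obtained by moving in the $i$-th direction of an orthonormal frame of $\ell$. In a parallel frame $Z_i''=(\ad\xi)^2Z_i$, whence $|q_i'|\le2aq_i$. As $\sum_iq_i(0)=|d\xi|^2$, we find $\frac12\Delta|\xi|^2\ge e^{-2a}|d\xi|^2$. Now $\xi/a$ contradicts \ref{rigid}.

Next let $0\le t\le1$, $\sup|\xi|=1$ and $\sup|(J+t)\xi|\le\varepsilon\le1$. Interior estimates bound $d\xi$, and \eqref{jacobi} gives $\frac12\Delta|\xi|^2\ge|d\xi|^2-\varepsilon$. By \ref{rigid}, $\varepsilon$ is bounded away from zero. Together with the Schauder estimates this gives
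\[
\|\xi\|_{2,\alpha}\le C\|(J+t)\xi\|_{0,\alpha}\qquad(0\le t\le1).
\]
The operator $J+1$ is onto: solve Dirichlet problems on an exhaustion of $\ell$, and bound the solutions by \eqref{jacobi} and the maximum principle. By the method of continuity, $J$ is an isomorphism.
\end{proof}

\begin{prop}\label{smooth}
Let $U\subset B$ be trivializing. There is a smooth $\Gamma$-equivariant map $\tN\times U\to Y$ which is harmonic on every leaf.
\end{prop}

\begin{proof}
For $b\in U$ define $u_b:\tN\to Y$ on each leaf as the admissible harmonic map for the metric with parameter $b$. It is equivariant by uniqueness.

Fix $b_0\in U$, a leaf $\ell$ and a point $x\in\ell$, and write $u=u_{b_0}|_\ell$. Choose infinitesimal automorphisms of the foliation of $N$ whose lifts form a basis of $T_x\tN$. Composing their flows gives foliated diffeomorphisms $\phi_t$ of $\tN$ which commute with $\Gamma$, such that $t\mapsto\phi_t(x)$ is a chart around $x$.

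Pull back the metric with parameter $b$ from $\phi_t(\ell)$ to $\ell$. Since $N$ is compact, the resulting metric depends smoothly on $(b,t)$ in all uniform $C^k$-norms. So the tension field of $\exp_u\xi$ for this metric, transported back to $u$ along geodesics, is a smooth function of $(b,t)$ and $\xi\in C_b^{2,\alpha}$ with values in $C_b^{0,\alpha}$. Its derivative in $\xi$ at $(b_0,0,0)$ is $-J$. By \ref{invert} and the implicit function theorem it has a zero $\xi(b,t)$ which depends smoothly on $(b,t)$ near $(b_0,0)$.

The map $u_0\circ\phi_t$ is at bounded distance from $u_0$, again by compactness. Uniqueness on the leaf $\phi_t(\ell)$ therefore shows that
\[
u_b(\phi_t(x))=\exp_{u(x)}\xi(b,t)(x).
\]
The right hand side is smooth in $(b,t)$.
\end{proof}

\section{Harmonic metrics}
\label{sec5}

A smooth Hermitian metric $h$ on $V$ splits the leafwise connection as $D=\nabla+\Psi$, where $\nabla$ is unitary and $\Psi$ is a $1$-form with values in self-adjoint endomorphisms. We call $h$ \emph{leafwise harmonic} if $\nabla^*\Psi=0$. Smoothness on $X$ is part of this definition. Let $\Yh$ be the symmetric space of Hermitian metrics on $E$. As in \cite{Co}, $h$ is the same as an equivariant map from the universal covering to $\Yh$, and the condition says that this map is harmonic on the leaves.

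\begin{punkt}\label{energy}\rm
On a slice $N\times\{b\}$, the leafwise harmonic metrics are the critical points of the energy $\int|d_{\Fh}h|^2\,\vol$. The energy is convex along pointwise geodesics, so they are exactly its minimizers.

The centre of mass of a compactly supported probability measure on $\Yh$ satisfies
\[
d\big(\mathrm{centre}(y_i),\mathrm{centre}(y'_i)\big)\le\int d(y_i,y'_i)\,di ,
\]
see \cite{St}. By the implicit function theorem it depends smoothly on the points and the weights. So taking centres does not increase the energy beyond its average. Consequently the pointwise centre of mass of a smooth compact family of leafwise harmonic metrics is leafwise harmonic, provided that the weights depend only on $b$.
\end{punkt}

\begin{punkt}\label{centre}\rm
Suppose that $M$ is reductive. By \cite{Ms} there is a point $o\in\Yh$ for which $M$ is stable under taking adjoints. For $g\in G$ let $\Yh_g\subset\Yh$ be the image of $o$ under the coset $\tau(g)\subset H$. Since $M$ is normal in $H$, the set $\Yh_g$ is an $M$-orbit, and $M$ is stable under adjoints at each of its points $y$. Such a point thus defines a Cartan involution of $\es$, and $\Yh_g=\exp(\ep_y\oplus\ea)y$. Hence $\Yh_g$ is totally geodesic, and there is an isomorphism of manifolds with connection
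\[
\Yh_g\cong Y\times A_g .
\]
Here $A_g$ is the quotient of $\Yh_g$ by the connected group with Lie algebra $\es$. It is an affine space over $\ea$. All this is smooth in $g$ and $\Gamma$-equivariant.

The spaces $A_{\delta(x)}$ therefore form a bundle $A$ of affine spaces over $N$ which is flat along the leaves. Its linear part is the local system $\ea$, which has finite monodromy. Choose a smooth section $a_0$ of $A$, and put $\vartheta=d_{\Fh}a_0$. This is a closed leafwise $1$-form with values in $\ea$. For trivializing $U$, a section $a_0+f$ over $N\times U$ is leafwise harmonic if and only if
\begin{equation}\label{linear}
d^*_{\Fh}d_{\Fh}f=-d^*_{\Fh}\vartheta .
\end{equation}
The solvability of this equation does not depend on $a_0$.
\end{punkt}

\begin{theorem}\label{corlette}
A local system $V$ on $X$ has a leafwise harmonic metric if and only if $M$ is reductive and $B$ is covered by trivializing sets $U$ for which \eqref{linear} has a smooth solution on $N\times U$.
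\end{theorem}

\begin{proof}
Assume the two conditions. The map of \ref{smooth} and the section $a_0+f$ together define a leafwise harmonic metric over $N\times U$; if $\es=0$, then $Y$ is a point and only the section is needed. Choose a partition of unity on $B$ subordinate to finitely many of the sets $U$. By \ref{energy}, the centre of mass with these weights is a leafwise harmonic metric over $\hat X$. Its translates under $K$ are leafwise harmonic too. Their centre of mass for the Haar measure is $K$-invariant and descends to $X$.

Conversely let $h$ be leafwise harmonic, and pull it back to $N$. An $M$-invariant subspace $E'\subset E$ defines the leafwise flat subbundle $V'_x=\tau(\delta x)E'$. Let $\pi$ be the orthogonal projection onto $V'$, and let $\kappa$ be the component of $D$ which maps $V'^\perp$ to $V'$. The off-diagonal blocks of $\Psi$ are $\kappa/2$ and $\kappa^*/2$. The only non-zero blocks of $\nabla\pi$ are their negatives. Hence
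\[
0=(\nabla^*\Psi,\pi)=(\Psi,\nabla\pi)=-\tfrac12\|\kappa\|^2 .
\]
So $V'^\perp$ is leafwise flat, and by \ref{hull} its fibres are $M$-invariant. Thus $E'$ has an invariant complement, and $M$ is reductive.

The nearest point projections $\Yh\to\Yh_g$ are $1$-Lipschitz, equivariant, and smooth in both variables. By \ref{energy} they turn $h$ into a leafwise harmonic metric over $N\times U$ with values in the spaces $\Yh_{\delta(x)}$. Its component in $A$ gives a solution of \eqref{linear}.
\end{proof}

\begin{cor}\label{semisimple}
A semisimple local system $V$ has a leafwise harmonic metric if the identity component of $H_X$ has compact centre, or if $\Fh$ satisfies the closed range condition.
\end{cor}

\begin{proof}
By \ref{conditions} the group $M$ is reductive, and in the first case $\ea=0$.

In the second case shrink $U$, embed it as an open subset in a torus $T$, and extend the family of metrics to $T$. Theorem \ref{hodge} for $N\times T$ gives a smooth form $\eta\in\overline{\imm d_{\Fh}}$ such that $\vartheta+\eta$ is harmonic. The local system $\ea$ becomes trivial on a finite Galois covering of $N$, so $d_{\Fh}$ has closed range on $C^\infty(N,\ea)$. Its kernel is finite dimensional because the leaves are dense. By the open mapping theorem it has a continuous linear right inverse on its range. Applying this inverse to the restrictions of $\eta$ to the slices gives a smooth $f$ with $d_{\Fh}f=\eta$. This $f$ solves \eqref{linear}.
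\end{proof}

\section{K\"ahler--Riemann foliations}
\label{sec6}

From now on the leaves have complex dimension $n$ and the metric is K\"ahler along them. Let $\omega$ be the leafwise K\"ahler form, normalized so that $\omega^n/n!$ is the volume form of the leaves. Let $L$ be multiplication by $\omega$ and $\Lambda$ its adjoint. For a leafwise form of top degree put $\nu(f\omega^n/n!)=\int_Xf\,\vol$. This continuous functional vanishes on $\imm d_{\Fh}$.

\begin{punkt}\label{identities}\rm
Given a metric $h$ on $V$, decompose $\nabla=\partial+\bar\partial$ and $\Psi=\theta+\theta^*$ into types $(1,0)$ and $(0,1)$. Following \cite{Si}, set
\[
D'=\partial+\theta^*,\qquad D''=\bar\partial+\theta .
\]
The first order K\"ahler identities
\begin{equation}\label{kaehler}
(D')^*=i[\Lambda,D''],\qquad(D'')^*=-i[\Lambda,D']
\end{equation}
hold for every $h$. They are local on the leaves and hence valid here, both for $V$ and for $\mathrm{End}\,V$.
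\end{punkt}

The following argument is the one used for compact manifolds in \cite{Si}, \S\,1.

\begin{lemma}\label{pluri}
If $h$ is leafwise harmonic, then $(D'')^2=0$. If $(D'')^2=0$, then $\Delta_{\Fh}$ is twice the Laplacian of $D''$ and commutes with $L$ and $\Lambda$.
\end{lemma}

\begin{proof}
Put $\Theta=(D'')^2$, a $2$-form with values in $\mathrm{End}\,V$. The equation $D^2=0$ means $\nabla^2+\Psi\wedge\Psi=0$ and $\nabla\Psi=0$. Separating types we find
\[
\Theta=\theta\wedge\theta+\bar\partial\theta-\theta^*\wedge\theta^*=-(D')^2=\tfrac12D(\theta-\theta^*),\qquad\nabla^*\Psi=2i\Lambda\Theta .
\]
In particular $D'$ and $D''$ anticommute, and $D'\Theta=D''\Theta=0$. If $h$ is leafwise harmonic, then $\Lambda\Theta=0$, so $D^*\Theta=0$ by \eqref{kaehler}. Integration over $X$ gives $2\|\Theta\|^2=(\theta-\theta^*,D^*\Theta)=0$.

If $\Theta=0$, then $D'$ and $D''$ are anticommuting differentials which commute with $L$. The second assertion follows from \eqref{kaehler} by the same formal calculation as for $\partial$ and $\bar\partial$, see \cite{Si}, \S\,2.
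\end{proof}

\begin{theorem}\label{HL}
Let $\Fh$ be a K\"ahler--Riemann foliation, and let $V$ satisfy the conditions of \ref{corlette}; for example, let $V$ be semisimple as in \ref{semisimple}. Then for $0\le r\le n$ the map
\[
L^{n-r}:\oH^r_{\Fh}(X,V)\longrightarrow\oH^{2n-r}_{\Fh}(X,V)
\]
is a topological isomorphism. If $P^r$ denotes the kernel of $L^{n-r+1}$ in degree $r\le n$, there is a topological decomposition
\[
\oH^\bullet_{\Fh}(X,V)=\bigoplus_{r=0}^n\ \bigoplus_{s=0}^{n-r}L^sP^r .
\]
\end{theorem}

\begin{proof}
Choose a leafwise harmonic metric. By \ref{pluri} the operator $L$ preserves $\Hh$, so the isomorphism of \ref{hodge} is compatible with $L$. On forms of degree $r$ the map $L^{n-r}$ is a bundle isomorphism. As it commutes with $\Delta_{\Fh}$, it restricts to a topological isomorphism $\Hh^r\to\Hh^{2n-r}$. In each degree the pointwise Lefschetz projections are polynomials in $L$ and $\Lambda$, so they preserve $\Hh$ as well.
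\end{proof}

\begin{punkt}\label{variation}\rm
Let $V$ be the complexification of a real local system $V_{\R}$ on $X$. A \emph{variation of Hodge structure of weight $w$ along $\Fh$} is a smooth decomposition $V=\bigoplus_{a+b=w}V^{a,b}$ with $\overline{V^{a,b}}=V^{b,a}$, such that $D$ maps sections of $V^{a,b}$ into
\[
\Ah^1_{\Fh}(V^{a,b})\oplus\Ah^{1,0}_{\Fh}(V^{a-1,b+1})\oplus\Ah^{0,1}_{\Fh}(V^{a+1,b-1}).
\]
On any bigraded space let $C$ act by $i^{a-b}$ in type $(a,b)$. A \emph{polarization} is a smooth $(-1)^w$-symmetric bilinear form $S$ on $V_{\R}$, flat along the leaves, such that $h(v,v')=S(Cv,\bar v')$ is a Hermitian metric for which the $V^{a,b}$ are orthogonal. We use the same convention for polarizations of Hodge structures, which may have infinite dimension.

A form of type $(p,q)$ with values in $V^{a,b}$ has \emph{total type} $(p+a,q+b)$. Let $H^{p,q}$ be the set of reduced classes represented by closed forms of total type $(p,q)$. It does not depend on $\omega$ or on $S$.
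\end{punkt}

\begin{theorem}\label{VHS}
Let $V$ be a polarized variation of Hodge structure of weight $w$ along a K\"ahler--Riemann foliation. Then the conclusions of \ref{HL} hold, and there is a topological decomposition
\[
\oH^r_{\Fh}(X,V)=\bigoplus_{p+q=r+w}H^{p,q}
\]
in which $H^{q,p}$ is the complex conjugate of $H^{p,q}$. For $r\le n$ the space $P^r$ is a real Hodge substructure, polarized by
\[
Q(\alpha,\beta)=(-1)^{r(r-1)/2}\,\nu\big(S(\alpha\wedge\beta)\wedge\omega^{n-r}\big).
\]
Consequently each $\oH^r_{\Fh}(X,V_{\R})$ is a real polarizable Hodge structure of weight $r+w$.
\end{theorem}

\begin{proof}
With \ref{hodge} at hand, we can follow Deligne's argument \cite{Zu}. Use the metric $h$ of \ref{variation}. Since $S$ is flat along the leaves, the three components of $D$ displayed there are $\nabla$, $\theta$ and $\theta^*$. So $D'$ and $D''$ have total types $(1,0)$ and $(0,1)$, and $D^2=0$ implies $(D'')^2=0$. By \ref{pluri} the proof of \ref{HL} applies, and the real operator $\Delta_{\Fh}$ preserves total types.

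Hence $\Hh$ is bigraded. Different total types are orthogonal, so the projection onto $\Hh$ preserves them too. Thus $H^{p,q}$ corresponds to the harmonic forms of total type $(p,q)$, which proves the decomposition. The operator $L$ is real of type $(1,1)$, so $P^r$ is a substructure.

The form $Q$ is defined on reduced cohomology because $S$ is flat along the leaves and $\nu$ vanishes on $\overline{\imm d_{\Fh}}$. It is real and $(-1)^{r+w}$-symmetric. The harmonic representatives $\alpha,\beta$ of classes in $P^r$ are pointwise primitive. Weil's formula for the star operator on primitive forms gives
\[
Q(C\alpha,\bar\beta)=(n-r)!\,(\alpha,\beta).
\]
So $Q$ is a polarization. The last assertion follows from the Lefschetz decomposition.
\end{proof}

\section{Examples and complements}
\label{sec7}

\begin{punkt}\rm
Let $f:X'\to X$ be a smooth bundle with closed fibres. Suppose that the inverse image of $\Fh$ is a K\"ahler foliation and that $f$ is holomorphic on its leaves. The fibres form a smooth family of compact K\"ahler manifolds, so their Hodge decompositions vary smoothly over $X$. Along each leaf, Griffiths transversality holds and the K\"ahler class of the fibres is flat. Hence $R^kf_*\R$ is a polarized variation along $\Fh$, and $\oH^r_{\Fh}(X,R^kf_*\R)$ is a polarizable Hodge structure of weight $r+k$. These are variations coming from foliated morphisms, as envisaged in \cite{DS}.
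\end{punkt}

\begin{punkt}\rm
Suppose that every finite covering of $X$ has first Betti number zero. Then no subgroup of finite index in $\pi_1X$ has Zariski dense image in a non-trivial algebraic torus. So for semisimple $V$ the identity component of $H_X$ is semisimple. Theorem \ref{HL} then holds for all semisimple local systems and all K\"ahler--Riemann foliations on $X$.
\end{punkt}

\begin{punkt}\label{liouville}\rm
Semisimplicity alone does not give a leafwise harmonic metric. Let $\lambda$ be a Liouville number, and foliate $X=\R^3/\Z^3$ by the vector fields $\partial_x+\lambda\partial_y$ and $\partial_z$. Choose integers $k_j$ and $2\le l_1<l_2<\cdots$ with $0<|k_j+\lambda l_j|<l_j^{-j}$. The function
\[
\varphi=1+\tfrac12\sum_{j\ge1}(k_j+\lambda l_j)\cos2\pi(k_jx+l_jy)
\]
is smooth and positive. Give the leaves the K\"ahler metric $\varphi^2dx^2+dz^2$. The form $\varphi\,dx$ is harmonic, and $(\varphi-1)dx$ is a limit of exact forms. It is not exact, since the Fourier coefficients of a primitive would not tend to zero.

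Let $V$ be the trivial line bundle with the flat connection $d+dx$. For any metric on $V$ we have $\Psi=dx+d_{\Fh}f$ with a smooth function $f$. If $\Psi$ were harmonic, it would equal $\varphi\,dx$ by \ref{hodge}, which is impossible. So the condition \eqref{linear} cannot be removed from \ref{corlette}.
\end{punkt}

\begin{punkt}\rm
Theorems \ref{HL} and \ref{VHS} do not extend to all bundles which are flat only along the leaves, even unitary ones. Foliate $\R^3/\Z^3$ by the tori $y=\mathrm{const}$, and consider $D=d_{\Fh}+i\sin(2\pi y)\,dx$ on the trivial line bundle. The holonomy is non-trivial on a dense set of leaves, so $\oH^0=0$. Integration over the leaf $y=0$ shows that $\oH^2\ne0$. Thus the extension to such coefficients mentioned in the introduction of \cite{DS} needs a further hypothesis, and so does Corollary 1.3 of \cite{AK}. To our knowledge the failure of that corollary was first observed by S.~Goette.
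\end{punkt}

Example \ref{liouville} shows that our method cannot reach every semisimple local system. In the extreme degree, however, no harmonic metric is needed.

\begin{prop}
If $M$ is reductive, then $L^n:\oH^0_{\Fh}(X,V)\to\oH^{2n}_{\Fh}(X,V)$ is a topological isomorphism. In particular, for $n=1$ the hard Lefschetz theorem holds for every semisimple local system.
\end{prop}

\begin{proof}
We work on $\hat X$ and take $K$-invariants at the end. By \ref{hull}, the leafwise flat sections of $V$ and of $V^*$ are the smooth sections of vector bundles over $B$ with fibres $E^M$ and $(E^*)^M$. Since $M$ is reductive, evaluation puts these two bundles in duality.

For any metric $h$, the harmonic forms of degree $2n$ are the forms $\omega^ns'$ for which $h(\cdot,s')$ is a leafwise flat section of $V^*$. Given a harmonic form $\omega^ns''$, the duality provides a unique leafwise flat section $s$ such that $h(s-s'',s')$ has integral zero over every fibre of $\hat X\to B$, for all these $s'$. This says exactly that $\omega^ns''$ is the harmonic part of $\omega^ns$. So $L^n$ is bijective by \ref{hodge}, and the open mapping theorem completes the proof.
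\end{proof}

\end{document}
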